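# A Closed-form Law for the Strong Spin-orbit Splittings of $\bar p$ Atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

The two members of a fine-structure doublet in an antiprotonic atom have different strong shifts and widths. A recent numerical survey found the difference of the shifts to be roughly linear in the level width, with slopes fitted separately for each optical potential. We derive the law behind this correlation. An identity valid to first order in the spin-orbit force and to all orders in a local optical potential leads, for an opaque nucleus with a thin surface, to $\Delta=(A+xD)\delta$. Here $\delta$ is the mean complex shift, $\Delta$ is its difference across the doublet, and $x$ is the vector-scalar asymmetry. The coefficients $A$ and $D$ are explicit functions of $\delta$ and contain no optical-potential strength and no fitted constant. In eight cases from $^{48}$Ca to $^{208}$Pb, the formula reproduces published Dirac width differences within 2% and shift differences within 13%. The larger coefficient, $A$, comes entirely from the Coulomb spin-orbit force. The law can be inverted, so that one resolved doublet determines the complex parameter $x$.

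## 1 INTRODUCTION

An antiproton in an atomic orbit is absorbed in the nuclear periphery. The resulting level shifts and widths are usually described by optical potentials fitted across the periodic table [1,2]. Each level is a doublet, $j=l\pm1/2$, and comparing its members gives access to the spin dependence of the interaction. Such a comparison was made for $^{174}$Yb [3]. Microcalorimeter spectroscopy [4] and precise calculations of the electromagnetic levels [5] have renewed interest in it.

Yoshimura, Yasunaga, Jido and Fujioka [6] solved the Dirac equation for sixteen nuclei, using the framework of Ref. [7]. They found the strong splitting to be nearly linear in the shift and in the width, with different slopes for scalar and vector potentials. They proposed to read the scalar-vector composition from the slope.

Three difficulties remain. The slopes are regression coefficients, and they change by up to a factor of two between the two optical potentials considered. The fitted lines have nonzero intercepts and can give the wrong sign for narrow levels. Finally, the perturbative estimate in Appendix B of Ref. [6] misses the scalar and vector results by a common offset, whose origin was left open.

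Several ingredients of a solution are known. Sparrow [8] pointed out, in numerical calculations, that the electromagnetic spin-orbit interaction matters for the $j$ dependence of shifts and widths. The atomic shift caused by a small hard sphere is known for all $l$ [9,10], and absorbing spheres have been used to model annihilation [11]. For $s$ waves, the complex scattering length of a strongly absorbing potential is controlled by its exponential tail [12]. We also use the hypervirial method [13] and the familiar observation that a surface spin-orbit force acts like a $j$-dependent radius.

Here we obtain the strong splitting, including its imaginary part, as an explicit function of the measured complex shift. To our knowledge no such relation has been given before. It replaces the regressions of Ref. [6], identifies the missing offset, and shows what a measurement can determine.

Section 2 sets up the problem. Section 3 derives the law and compares it with published Dirac solutions, and Section 4 summarizes. Appendix A lists the inputs of the comparison, and Appendix B derives two expansions. Our numbers are hand evaluations of the formulas below. All Dirac eigenvalues are quoted from Ref. [6].

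## 2 FRAMEWORK

### 2.1 Dirac Equation

We set $\hbar=c=1$ and consider a spherical nucleus and $l\ge1$. Let $\mu$ be the reduced mass and $E$ the energy without the rest mass. Put $k=l$ for $j=l-1/2$ and $k=-l-1$ for $j=l+1/2$. The radial equations are

$$
\begin{aligned}
G'+(k/r-T)G&=(2\mu+E+S-V)F,\\
-F'+(k/r-T)F&=(E-S-V)G .
\end{aligned}\tag{1}
$$

The term $T=\kappa V_C'/2m$ couples the anomalous moment $\kappa=1.7928$ of the antiproton, of mass $m$, to the Coulomb potential $V_C$. Eliminating $F$, with $h=(2\mu+E+S-V)^{-1}$, gives

$$
-(hG')'+\Big[\frac{h\,l(l+1)}{r^2}+hT^2+(hT)'+S+V-\frac kr\,(h'+2hT)\Big]G=EG. \tag{2}
$$

Only the last term in the bracket distinguishes the two members of the doublet.

### 2.2 Potentials

We divide a local complex optical potential $U(r)$ according to

$$
S=\tfrac12(1-x)U,\qquad V=V_C+\tfrac12(1+x)U. \tag{3}
$$

The vector and scalar cases of Ref. [6] are $x=1$ and $x=-1$. If the real and imaginary parts of $U$ are divided differently, $x$ is complex. We take $V_C=-Z\alpha/r$ and treat the finite charge radius in Appendix A.

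In the nonrelativistic limit, Eq. (2) becomes

$$
u''=(Q+W)u,\qquad Q=\frac{l(l+1)}{r^2}-\frac{2\mu Z\alpha}{r}-2\mu E,\qquad W=2\mu U. \tag{4}
$$

To first order in the relativistic corrections, the spin-independent ones cancel in the doublet interval. With $N=2l+1$ and $g=1+2\kappa\mu/m$, this leaves

$$
E_--E_+=-\frac{N}{4\mu^2}\,
\frac{\int_0^\infty\left(gZ\alpha/r^3+xU'/r\right)u^2\,dr}{\int_0^\infty u^2\,dr}, \tag{5}
$$

where $\pm$ refers to $j=l\pm1/2$. The weight is $u^2$ rather than $|u|^2$ because Eq. (4) is complex symmetric. The function $u$ contains $U$ to all orders.

Let $\delta_\pm=\varepsilon_\pm-i\Gamma_\pm/2$ be the displacements from the point-Coulomb levels, with $\varepsilon>0$ for repulsion. We define

$$
\delta=\tfrac12(\delta_++\delta_-)=\varepsilon-\tfrac i2\Gamma,\qquad
\Delta=\delta_--\delta_+=\Delta\varepsilon-\tfrac i2\Delta\Gamma . \tag{6}
$$

At the order of Eq. (5), $\delta$ may be identified with the shift of the eigenvalue of Eq. (4). Three constants will recur:

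$$
\sigma=\frac{NgZ\alpha}{4\mu\,l(l+1)},\qquad
\nu=\frac{g(Z\alpha)^2}{2l(l+1)},\qquad
\eta=\frac{N}{4\mu^2}. \tag{7}
$$

### 2.3 Equivalent Radius

Let $\phi$ be the decaying solution of $\phi''=Q\phi$ at the actual complex eigenvalue $E$, normalized so that $u/\phi\to1$ at infinity. It is a Whittaker function, analytic for $\operatorname{Re}r>0$. If $R$ is a zero of $\phi$, then $E$ is also an eigenvalue of the Coulomb problem outside a hard sphere of complex radius $R$.

We write this eigenvalue as $\mathcal E(R,l)$, with $l$ continuous. To measure the difference between the nucleus and the sphere we use the functional

$$
M[q]=\frac{1}{\phi'(R)^2}\left(\int_0^\infty q\,u^2\,dr-\int_R^\infty q\,\phi^2\,dr\right). \tag{8}
$$

For a circular orbit, $n=l+1$, define

$$
B=\frac{\mu(Z\alpha)^2}{2n^2},\quad \beta=\frac{2\mu Z\alpha}{n},\quad y=\beta R,\quad
P_s(y)=\sum_{i=0}^{2l}\frac{y^i}{i!\,(N-i)^s}. \tag{9}
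$$

Then $\mathcal E=-B+\delta$, and Appendix B gives

$$
\frac{\delta}{4B}=\frac{y^N}{(2n)!\,P_1(y)}. \tag{10}
$$

The relative error is of order $\delta/B$, up to logarithms. A measured $\delta$ thus fixes $R$. We take the root reached from the small positive one as $\arg\delta$ is turned from zero to its value in $(-\pi,0)$.

Differentiating Eq. (10), with $n-l$ fixed, gives

$$
p\equiv\frac{\partial\ln\delta}{\partial\ln R}=\frac{P_0}{P_1},\qquad
\Lambda\equiv-\frac{\partial\ln\delta}{\partial l}
=2\psi(2n+1)-2\ln y+\frac{p+2}{n}-\frac{2P_2}{P_1}, \tag{11}
$$

where $\psi$ is the digamma function.

## 3 RESULTS

### 3.1 An Identity to All Orders in the Optical Potential

For a length $a>0$, later chosen as the surface diffuseness, let

$$
f(r)=\int_0^\infty\frac{e^{-t}\,dt}{r+2at},\qquad\text{so that}\qquad f-2af'=\frac1r . \tag{12}
$$

For functions $X$ and $q$, write $L_Xq=qX'+2q'X-q'''/2$.

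Assume that $U$ and $U'$ are bounded and decay exponentially, that $\operatorname{Re}R>0$, and that neither $\int_0^\infty u^2dr$ nor $I=\int_R^\infty\phi^2dr$ vanishes. Then the interval (5) satisfies, exactly,

$$
\begin{aligned}
\big(1+2\mu\,\mathcal E_R M[1]\big)(E_--E_+)
={}&-\nu\,\mathcal E_l+\sigma\,\mathcal E_R\big(1-2l(l+1)M[r^{-3}]\big)\\
&+x\eta\,\mathcal E_R\big(f(R)+M[L_Qf]-\Theta\big).
\end{aligned}\tag{13}
$$

Subscripts on $\mathcal E$ denote partial derivatives, and

$$
\Theta=\frac1{\phi'(R)^2}\int_0^\infty\Big(\frac1r-f\Big)\Big(W'+\frac Wa\Big)u^2\,dr \tag{14}
$$

vanishes for an exponential potential of range $a$. The proof has four steps.

*Hard-sphere derivatives.* Let a dot denote a variation of $R$, $l$ and $E$. Then $(\phi\dot\phi'-\phi'\dot\phi)'=\dot Q\phi^2$, and the boundary condition gives $\dot\phi(R)=-\phi'(R)\dot R$. Integration from $R$ to infinity yields

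$$
\mathcal E_R=\frac{\phi'(R)^2}{2\mu I},\qquad
\mathcal E_l=\frac{N}{2\mu I}\int_R^\infty\frac{\phi^2}{r^2}\,dr. \tag{15}
$$

In particular, $\int_0^\infty u^2dr=I\,(1+2\mu\mathcal E_RM[1])$.

*Sum rules.* If $z''=Xz$, direct differentiation shows that

$$
\big[qz'^2-q'zz'+(q''/2-qX)z^2\big]'=-(L_Xq)\,z^2 .
$$

Take $q=1$ or $q=f$. For $z=u$ the bracket is $O(r^{2l}\ln r)$ at the origin, so there is no boundary term. For $z=\phi$ only its first term survives at $R$. Hence

$$
\int_0^\infty (L_{Q+W}\,q)\,u^2dr=0,\qquad
\int_R^\infty (L_Qq)\,\phi^2dr=q(R)\,\phi'(R)^2. \tag{16}
$$

*Coulomb term.* Multiplied by $2\mu$, the Coulomb operator in Eq. (5) is

$$
-\frac{2l(l+1)\sigma}{r^3}=\sigma Q'-\nu\frac{N}{r^2}. \tag{17}
$$

It is therefore equivalent to a radial translation by $\sigma$ together with a change of $l$ by $-\nu$. By Eq. (15), and Eq. (16) with $q=1$, its integral against $\phi^2$ is $2\mu I(\sigma\mathcal E_R-\nu\mathcal E_l)$. By Eq. (8), replacing $\phi$ with $u$ adds $-2l(l+1)\sigma\,\phi'(R)^2M[r^{-3}]$.

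*Nuclear term.* Equation (12) implies

$$
\frac{W'}{r}=(fW'+2f'W)+\Big(\frac1r-f\Big)\Big(W'+\frac Wa\Big).
$$

Equation (16) with $q=f$ gives

$$
-\int_0^\infty(fW'+2f'W)u^2dr=\int_0^\infty(L_Qf)u^2dr=\phi'(R)^2\big(f(R)+M[L_Qf]\big).
$$

Inserting the Coulomb and nuclear terms in Eq. (5) and using Eq. (15) proves Eq. (13).

### 3.2 Dependence on the Shift and Width

Apart from $R$, the potential enters Eq. (13) only through the surface terms $M$ and $\Theta$. For an opaque nucleus with an exponential surface, $\Theta=0$, and Appendix B gives

$$
M[q]=\lambda\,q(\bar R)+O(a^5),\qquad
\lambda=\frac83\zeta(3)\,a^3,\qquad
\bar R=R+\frac{9\zeta(4)}{4\zeta(3)}\,a . \tag{18}
$$

Neither the strength nor the phase of the potential appears in this expression.

We now insert $\mathcal E_R=p\delta/R$ and $\mathcal E_l=2B/n-\Lambda\delta$ in Eq. (13). The term independent of $\delta$ is $-2\nu B/n$, the usual electromagnetic fine structure. The normalization factor on the left, acting on this term, contributes

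$$
\frac{4\mu\nu B}{n}\,\lambda\,\mathcal E_R=\frac{\sigma\beta^3}{2N}\,\lambda\,\mathcal E_R .
$$

Subtracting the fine structure and dropping terms of relative order $\delta/B$ gives the main result:

$$
\boxed{\;\Delta=(A+xD)\,\delta\;} \tag{19}
$$

$$
A=\nu\Lambda+\frac{p\,\sigma}{R}\left[1-\lambda\left(\frac{2l(l+1)}{\bar R^3}-\frac{\beta^3}{2N}\right)\right],\qquad
D=\frac{p\,\eta}{R}\Big[f(R)+\lambda\,(L_Qf)(\bar R)\Big]. \tag{20}
$$

Here $Q$ is evaluated at $E=-B$, and $R$, $p$ and $\Lambda$ follow from $\delta$ through Eqs. (10) and (11). The only input describing the shape of the potential is $a$.

Writing $A+xD=C_1+iC_2$, the law reads

$$
\Delta\varepsilon=C_1\varepsilon+\tfrac12C_2\Gamma,\qquad
\Delta\Gamma=C_1\Gamma-2C_2\varepsilon. \tag{21}
$$

This explains the correlation found in Ref. [6]. Along an isotone chain $\delta$ grows by up to an order of magnitude, while $R$ changes by a few percent and $Z$ by at most 30%. The coefficients therefore vary much more slowly than $\delta$. The relation has no intercept, however, and it involves the shift and the width together.

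Unlike Eq. (13), Eq. (20) is an asymptotic result. At the physical diffuseness, the terms proportional to $\lambda$ are below 10% of each coefficient. We have no rigorous bound on the remainder there. Vacuum polarization and higher relativistic orders are also omitted, except insofar as they are contained in the input $\delta$. The next subsection tests the combined error.

### 3.3 Strong Splittings

We evaluate the law for the two ends of the $N=28$ and $N=50$ isotone chains, and for $^{116}$Sn and $^{208}$Pb. The inputs are the mean shifts and widths of Ref. [6] and the diffuseness used there, $a=0.5234$ fm. No parameter is adjusted.

**Table 1.** Doublet differences in eV, in the sign convention of Eq. (6). "Law" is Eq. (19) with the finite-size reference of Appendix A. "Dirac" is the numerical result of Ref. [6]. "Fit" is its regression on the width, with the rounded coefficients printed there. The first six rows use the potential of Ref. [1], and the starred rows that of Ref. [2].

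| | $\Delta\Gamma$, vector: law / Dirac | $\Delta\varepsilon$, vector: law / Dirac / fit | $\Delta\varepsilon$, scalar: law / Dirac / fit |
|---|---|---|---|
| $^{48}$Ca | 2.19 / 2.20 | 0.34 / 0.313 / −0.84 | −0.047 / −0.042 / −0.77 |
| $^{54}$Fe | 31.4 / 31.80 | 7.4 / 7.20 / 8.4 | 1.26 / 1.23 / 2.1 |
| $^{86}$Kr | 22.0 / 22.28 | 4.2 / 4.07 / 4.3 | 0.84 / 0.815 / 0.84 |
| $^{92}$Mo | 113 / 114.8 | 29.7 / 29.09 / 27.2 | 10.6 / 10.27 / 8.1 |
| $^{116}$Sn | 24.4 / 24.62 | 3.7 / 3.53 / 3.6 | 0.81 / 0.775 / 0.63 |
| $^{208}$Pb | 26.4 / 26.55 | 3.1 / 2.90 / 2.7 | 0.87 / 0.807 / 0.33 |
| $^{48}$Ca* | 3.14 / 3.19 | 1.04 / 1.03 / −0.13 | 0.14 / 0.132 / −0.90 |
| $^{208}$Pb* | 40.4 / 41.0 | 11.2 / 11.06 / 8.8 | 5.3 / 5.10 / 2.9 |

All width differences agree within 2%. The shift differences agree within about 8%, except for the scalar value in $^{48}$Ca, which is close to zero and is missed by 0.005 eV, or 13%. The regression does comparably well for Kr and Sn. Elsewhere it can be wrong in sign or by more than a factor of two.

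The law also accounts for the sign change of the scalar splitting between Ca and Fe. In Ca, $\varepsilon\ll\Gamma$ and $\operatorname{Im}(A-D)<0$, so the second term of $\Delta\varepsilon$ in Eq. (21) dominates and is negative. In Fe the positive first term dominates.

The starred rows involve a gradient term in the potential, which our derivation does not cover. Their agreement is an empirical indication that the same formula applies more widely.

### 3.4 Scalar and Vector Content

At $x=0$ the strong potentials generate no spin-orbit force [14], yet $\Delta=A\delta$ is not zero. The Coulomb spin-orbit force draws the $j=l-1/2$ state closer to the nucleus, where it is more strongly absorbed. This effect is absent when $U'/r$ is averaged over spinless Coulomb functions. It supplies the common offset noticed in Appendix B of Ref. [6].

It is also the larger effect. For the first six rows, $|A/D|$ ranges from 1.6 to 3.3. The mean-field composition considered in Ref. [6], $S:V=350:300$, has $x=-1/13$. For it, the nuclear spin-orbit force contributes at most about 5% of $|\Delta|$.

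The nuclear part is isolated by inverting Eq. (19):

$$
x=\frac{\Delta/\delta-A}{D}. \tag{22}
$$

Applied to the vector Dirac results in Table 1, this returns $|x-1|<0.1$ in all eight cases. One doublet is sufficient, and no optical potential has to be fitted. For real $x$ the width difference responds more strongly than the shift difference. In $^{54}$Fe, a unit change of $x$ moves $\Delta\Gamma$ by 8.6 eV and $\Delta\varepsilon$ by 3.1 eV.

The width difference is also necessary, because $\Delta\varepsilon$ fixes only one real combination of $\operatorname{Re}x$ and $\operatorname{Im}x$. In $^{54}$Fe this combination is

$$
\operatorname{Re}(xD\delta)\simeq(3.1\operatorname{Re}x+4.3\operatorname{Im}x)\ \text{eV}. \tag{23}
$$

The phase of $D\delta$ stays between about $-0.9$ and $-1.2$ rad, so other nuclei constrain nearly the same combination. As an example, take $U\propto1.3+1.9i$ with a scalar real part and a vector imaginary part. Then $x=0.36+0.93i$, and Eq. (23) gives 5.1 eV, which exceeds the pure vector value. The scalar and vector lines therefore do not bracket the possible splittings.

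A strong tensor potential $T_s$ added to $T$ replaces $xU'$ in Eq. (5) by $xU'+4\mu T_s$. Equation (22) then measures the total nuclear spin-orbit strength, and reading it as a meson composition requires knowledge of $T_s$. This is the known ambiguity of Dirac potentials [15]. In particular, letting $\kappa$ act on the strong vector potential would turn $x=1$ into about 4.6. The value recovered above indicates that the tables of Ref. [6] correspond to a Pauli term acting on the Coulomb field alone.

## 4 SUMMARY

We have related the strong spin-orbit splitting of an antiprotonic level to its mean complex shift. Equation (13) holds to first order in the spin-orbit force and to all orders in a local optical potential. Its thin-surface expansion gives the law (19)–(20), which has no fitted coefficients and predicts both the shift difference and the width difference. In the eight cases examined it matches published Dirac width differences within 2%.

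Most of the splitting is produced by the Coulomb spin-orbit force acting on an absorbed wave. Once this part is removed, the shifts and widths of one doublet determine the complex nuclear spin-orbit strength. Extending the derivation to gradient potentials, and to deformed nuclei such as $^{174}$Yb, remains open.

## Appendix A. Full Evaluation Results

The shifts of Ref. [6] are measured from the levels of an extended charge. Let $v=V_C+Z\alpha/r$ be the finite-size potential, and let

$$
u_0^2=\frac{\beta\,(\beta r)^{2n}e^{-\beta r}}{\Gamma(2n+1)}
$$

be the point-Coulomb density. By Eq. (17), the Coulomb densities of the two members differ by $(\sigma\partial_r-\nu\partial_l)u_0^2$. To first order in $v$, the reference levels therefore have mean shift and splitting

$$
\delta_{\rm fs}=\int_0^\infty v\,u_0^2\,dr,\qquad
\Delta_{\rm fs}=\int_0^\infty v\Big[(\sigma\partial_r-\nu\partial_l)u_0^2+g\eta\,(u_0^2/r)'\Big]dr. \tag{A1}
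$$

The last term is the spin-orbit force of $v$, integrated by parts. We add $\delta_{\rm fs}$ to the tabulated mean shift, apply Eq. (19), and subtract $\Delta_{\rm fs}$. In the full problem $v$ is counted as part of $U$. Its different spin-orbit weight changes $x$ by about 0.01, which we neglect.

The integrals (A1) were summed with step $2a$ for Fermi charge distributions. The radii are those of Ref. [6], supplemented by 5.42 fm for Sn and 6.65 fm for Pb [16]. Following the reduced-mass prescription of Ref. [7], we set $m=\mu$, so that $g=4.586$.

The tabulated $\varepsilon_\pm$ of Ref. [6] reproduce its vector splittings, so we assign the tabulated $\varepsilon_\pm$ and $\Gamma_\pm$ to $x=1$. We use the same mean $\delta$ for $x=-1$, which is correct at our order. The splittings listed there have the opposite sign to Eq. (6). They also include a contribution of about 1% or less from the upper level, which we ignore.

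**Table A1.** Intermediate quantities. $\delta$ includes $\delta_{\rm fs}$. Energies are in eV and $R$ is in fm.

| | $l$ | $\delta$ | $R$ | $p$ | $\Lambda$ | $100A$ | $100D$ | $\delta_{\rm fs}$ | $\Delta_{\rm fs}$ |
|---|---|---|---|---|---|---|---|---|---|
| Ca | 4 | 1.20−20.39i | 5.18−1.08i | 7.36+0.36i | 5.57+0.50i | 3.43+0.58i | 2.02+0.83i | 0.058 | 0.013 |
| Fe | 4 | 55.75−269.8i | 5.33−1.10i | 6.76+0.50i | 4.83+0.54i | 4.38+0.82i | 1.76+0.78i | 1.31 | 0.31 |
| Kr | 5 | 25.36−159.7i | 6.18−1.10i | 8.08+0.56i | 4.57+0.47i | 5.19+0.85i | 1.96+0.75i | 0.55 | 0.14 |
| Mo | 5 | 215.2−785.4i | 6.26−1.11i | 7.49+0.69i | 4.11+0.51i | 5.91+1.08i | 1.78+0.73i | 4.0 | 1.04 |
| Sn | 6 | 15.06−143.0i | 6.79−1.09i | 9.23+0.65i | 4.29+0.44i | 6.49+0.99i | 2.23+0.78i | 0.48 | 0.13 |
| Pb | 8 | 7.62−118.4i | 8.15−1.09i | 11.35+0.81i | 3.85+0.38i | 8.71+1.19i | 2.56+0.77i | 0.29 | 0.09 |
| Ca* | 4 | 13.93−34.81i | 5.68−0.95i | 7.20+0.32i | 5.35+0.42i | 3.19+0.45i | 1.74+0.59i | 0.058 | 0.013 |
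| Pb* | 8 | 77.36−204.5i | 8.65−0.96i | 10.97+0.73i | 3.68+0.32i | 8.19+0.99i | 2.27+0.59i | 0.29 | 0.09 |

In every row $\lambda=0.4596$ fm$^3$ and $\bar R=R+1.060$ fm. For the first row the remaining quantities are:

- $B=391.5$ keV and $\beta=0.2719$ fm$^{-1}$;
- $\sigma=0.01617$ fm, $\nu=0.002442$ and $\eta=0.1037$ fm$^2$;
- $f(R)=(0.159+0.029i)$ fm$^{-1}$ and $\lambda(L_Qf)(\bar R)=-(0.0095+0.0086i)$ fm$^{-1}$.

## Appendix B. Hard-sphere and Surface Expansions

### B.1 Hard sphere

Write $\phi\propto u_0\chi$ at the energy $-B+\delta$, with $\chi=1$ at $\beta r=2n$. Then $(u_0^2\chi')'=-2\mu\delta\,u_0^2\chi$. Where $u_0^2$ carries its weight, $\chi=1+O(\delta/B)$. Integrating twice and using $\beta^2=8\mu B$ gives, to this relative accuracy,

$$
1-\chi(r)=\frac{\delta}{4B}J(\beta r),\qquad
J(y)=\int_y^{2n}e^t\,t^{-2n}\,\Gamma(2n+1,t)\,dt, \tag{B1}
$$

where $\Gamma(2n+1,t)$ is the upper incomplete gamma function.

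For small $t$, $\Gamma(2n+1,t)=\Gamma(2n+1)+O(t^{2n+1})$. Expanding $e^t$ and integrating term by term gives

$$
J(y)=\Gamma(2n+1)\,y^{-N}P_1(y)+O(1+|\ln y|). \tag{B2}
$$

The condition $\chi(R)=0$ reads $J=4B/\delta$, which is Eq. (10). In Table A1, $|J|>5000$, so the remainder is small.

The same expansion holds for $l$ near an integer if the number of terms in $P_1$ is held fixed. The $l$ derivative of the remainder is $O(1+|\ln y|^2)$. Using $\partial_lP_1=-2P_2$ at fixed $y$, together with $B\propto n^{-2}$ and $y\propto n^{-1}$, gives Eq. (11).

As a check, for the $4f$ level and small $R$, Eq. (10) gives $\delta=R^7/5\,898\,240$ in atomic units. This is the value obtained in Ref. [10].

### B.2 Exponential surface

Let $W=w\,a^{-2}e^{-(r-c)/a}$ with $|\arg w|<\pi$, and expand in $a$ at fixed $c$, $w$, $l$ and $\mu Z\alpha$. Set

$$
r=R_0+at,\qquad R_0=c+a(\ln w+2\gamma),
$$

where $\gamma$ is Euler's constant. Equation (4) becomes

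$$
\frac{d^2u}{dt^2}=\big(e^{-t-2\gamma}+a^2Q\big)u. \tag{B3}
$$

At leading order, the solution that decays into the nucleus is the modified Bessel function

$$
\xi(t)=2K_0\big(2e^{-\gamma-t/2}\big),\qquad \xi(t)=t+O(te^{-t})\quad(t\to+\infty).
$$

It falls doubly exponentially as $\operatorname{Re}t\to-\infty$ in the strip $|\operatorname{Im}t|<\pi$. The boundary condition at the origin therefore affects no power of $a$. The strip contains the physical line $\operatorname{Im}t=-\arg w$, so the integrals can be moved to real $t$.

Iteration in $a^2Q$ gives $u=Ca[\xi+O(a^2)]$ and $\phi=Ca[t+O(a^2)]$, with a common constant $C$. At each order the corrections grow at most polynomially, and $u-\phi$ retains a factor $e^{-t}$ at large $t$. Hence $R=R_0+O(a^3)$ and $\phi'(R)=C[1+O(a^2)]$. For the analytic functions $q$ in Eq. (13) it follows that

$$
M[q]=a^3\int_{-\infty}^{\infty}q(R+at)\,\omega(t)\,dt+O(a^5),\qquad
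\omega(t)=\xi(t)^2-t^2\theta(t), \tag{B4}
$$

where $\theta$ is the step function.

The standard integral $\int_0^\infty z^{2s-1}K_0(z)^2dz=2^{2s-3}\Gamma(s)^4/\Gamma(2s)$, valid for $\operatorname{Re}s>0$ [17], gives

$$
\int e^{-st}\omega\,dt=\frac{2}{s^3}\left[e^{2\gamma s}\frac{\Gamma(1+s)^4}{\Gamma(1+2s)}-1\right]. \tag{B5}
$$

The logarithm of the first term in the bracket is $\frac43\zeta(3)s^3-3\zeta(4)s^4+O(s^5)$. Therefore

$$
\int\omega\,dt=\tfrac83\zeta(3),\qquad \int t\,\omega\,dt=6\zeta(4).
$$

Expanding $q$ about the centroid of $\omega$ gives Eq. (18).

For a Fermi profile, $W=wa^{-2}/(1+e^{(r-c)/a})$, the exponential is the leading term in the opacity expansion in $1/w$. The surface terms $M$ then receive relative corrections of order $1/w$, which Eq. (20) omits. In addition $W'+W/a=aW^2/w$. The Bessel integral at $s=2$ then gives $\Theta\simeq a/(3wR^2)$ at leading order.

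For the potential of Ref. [1], $|w|\approx2.7$, so $\Theta$ is about 1% of $f(R)$. The same potential has $\operatorname{Im}R_0=a\arg w=-1.14$ fm, which is the $s$-wave result of Ref. [12]. The values of $\operatorname{Im}R$ in the first six rows of Table A1 were obtained from $\delta$ alone, and they agree with it within about 5%.
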